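\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rqe}[lem]{Remark}

\begin{document}

\title[Bounded solutions of degenerate Monge-Amp\`ere equations]
{Bounded solutions of degenerate Monge-Amp\`ere equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eyssidieux, Guedj and Zeriahi proved that the equation
$(\omega+dd^c\f)^n=f\omega^n$ has a unique normalized bounded solution when
$\omega$ is a big semi-positive form on a compact K\"ahler manifold and
$f\in L^p$, $p>1$. We give a short proof of their theorem, including the
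continuous dependence on $f$ and the criterion for continuity of $\f$.

The uniform estimate comes from one auxiliary equation, one application of the
maximum principle and the Cauchy-Schwarz inequality. It involves no iteration,
capacity, envelope or heat kernel.
\end{abstract}

\maketitle

{2020 Mathematics Subject Classification:} {\it 32W20, 32U05, 32Q20}.

\section*{Introduction}

Yau's solution of the Calabi conjecture [Y], now half a century old, prescribes
the volume form of a metric in a K\"ahler class. Ko\l odziej [K 1] later showed
that the potential of this metric is controlled by the $L^p$-norm of the density,
for any $p>1$.

On a resolution of a singular variety the class is no longer K\"ahler, so both
sides of the equation degenerate. The construction of singular K\"ahler-Einstein
metrics by Eyssidieux, Guedj and Zeriahi rests on the following result,
which is Theorem A of [EGZ] (see also [Zh], [DP]).
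\vskip.2cm

\noindent{\bf Theorem A.}
{\em Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let
$\omega\geq0$ be a smooth closed $(1,1)$-form with $\int_X\omega^n>0$. Fix $p>1$.
For each $0\leq f\in L^p(X,\omega^n)$ with $\int_Xf\omega^n=\int_X\omega^n$,
exactly one bounded $\omega$-psh function $\f$ satisfies
$$
(\omega+dd^c\f)^n=f\omega^n\quad\text{and}\quad\sup_X\f=-1.
$$

The map $f\mapsto\f$ is continuous from $L^p(X,\omega^n)$ to $L^\infty(X)$.
If some sequence of continuous $\omega$-psh functions decreases to $\f$, then
$\f$ is continuous.}
\vskip.2cm

The purpose of this note is to give a simpler proof of Theorem A. The difficulty
is to bound smooth solutions uniformly while the class and the density degenerate.
We do this in half a page, in the following form.
\vskip.2cm

\noindent{\bf Theorem B.}
{\em Let $\theta$ be a K\"ahler form on $X$, and let $\mathcal H$ be the set of
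smooth functions $u$ with $\theta+dd^cu>0$ and $\sup_Xu=0$. Let $\f\in\mathcal H$
and put $\mu=(\theta+dd^c\f)^n/\int_X\theta^n$. Suppose that $\alpha,A>0$ satisfy
$\int_Xe^{-\alpha u}d\mu\leq A$ for all $u\in\mathcal H$. Then
$$
\|\f\|_{L^\infty(X)}\leq\frac2\alpha\,(n+\log A).
$$}

Several proofs of such a bound are known. Those of [K 1] and [EGZ] run an
iteration on the capacities of the sublevel sets of $\f$. Guedj and Lu [GL 1] use
quasi-psh envelopes and a differential inequality for a weight built from the
distribution function of $\f$; in [GL 2] they reduce the K\"ahler case to Yau's
Moser iteration. Guo, Phong and Tong [GPT], following an idea of Chen and Cheng
[CC], solve an auxiliary Monge-Amp\`ere equation for each sublevel set, deduce a
Trudinger inequality, and end with De Giorgi's lemma. The shortest proof we know
of is the recent one by Guo, Song and Sturm [GSS]. It avoids iteration by
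estimating a time average of the heat kernel of $\theta+dd^c\f$ against the
solutions of a family of auxiliary equations. That note quotes uniqueness from
[Di], and leaves stability and continuity to later work.

Our argument is closest to [GPT]. The comparison of $\f$ with a convex function of
an auxiliary solution is taken from there and from [CC], and bounded convex
functions of an auxiliary solution are used in [GL 2]. What we have not found in
the literature is the choice of the auxiliary equation. Its density has a pole
$(\f+s)^{-n}$, and its mass is normalized by {\it moving $s$} rather than by
multiplying by a constant. Then $\f>-s$ holds by construction, and a single
integration bounds $s$. Logarithmic bounds were already known
([DV, Theorem 3.7], [GSS, Corollary 1.1]); in the notation of Theorem B, the one in
[GSS] is $26\alpha^{-1}(2n+\log A)$.

To deduce Theorem A we arrange known ideas, credited where they are used, so that
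only the basic properties of the Bedford-Taylor operator are needed. In particular
we do not use finite energy classes, K\"ahler currents, or the mixed Monge-Amp\`ere
inequalities for weak solutions. Uniqueness, continuity and stability all come from
one lemma. A few more lines give the equation that governs negative curvature.
\vskip.2cm

\noindent{\bf Corollary C.}
{\em Let $X,\omega,f$ be as in Theorem A and let $t>0$. Exactly one bounded
$\omega$-psh function $\f$ satisfies $(\omega+dd^c\f)^n=e^{t\f}f\omega^n$. It is
continuous if it is a decreasing limit of continuous $\omega$-psh functions.}
\vskip.2cm

The higher regularity theory and the geometric applications in [EGZ] build on these
statements, and we do not revisit them. Measures dominated by capacity, through
which [EGZ] reaches Theorem A, play no role here.

\section*{Notation and plan of the paper}

We write $\theta_u=\theta+dd^cu$ and $\osc u=\sup_Xu-\inf_Xu$. After rescaling we
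assume $\int_X\omega^n=1$. We fix a K\"ahler form $\Omega\geq\omega$ and a smooth
positive volume form $dV$ of mass $1$. The norms $\|\cdot\|_r$ and the words
``almost everywhere'' refer to $dV$, and $q=p/(p-1)$. We may assume $p<\infty$.

A {\it density} is a function $0\leq f\in L^p(dV)$ with $\int_Xf\,dV=1$. We shall
study the equation
$$
\omega_\f^n=f\,dV.
$$
This covers the setting of Theorem A. Indeed $\omega^n=D\,dV$ with $D$ bounded, so
$f\mapsto fD$ is a bounded linear map from $L^p(\omega^n)$ to $L^p(dV)$.

We use three classical results.
\vskip.1cm

\noindent{\it Smooth solutions} ([Y], [A]). Let $\theta$ be a K\"ahler form, $\nu$
a smooth positive volume form of mass $\int_X\theta^n$, and $t\geq0$. There is a
smooth $u$ with $\theta_u>0$ and $\theta_u^n=e^{tu}\nu$. We use no estimate on $u$,
and the case $t>0$ occurs only in section 4.
\vskip.1cm

\noindent{\it Uniform integrability} ([T, Proposition 2.1]). There are
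$\alpha_0,A_0>0$ such that $\int_Xe^{-\alpha_0u}dV\leq A_0$ for all smooth $u$ with
$2\Omega+dd^cu\geq0$ and $\sup_Xu=0$. For such $u$ and any density $f$,
H\"older's inequality gives
\begin{equation}\label{tian}
\int_Xe^{-\alpha_0u/q}f\,dV\leq A_0^{1/q}\|f\|_p.
\end{equation}

\noindent{\it Bedford-Taylor theory} ([BT 2], [BT 3]; see also [GZ]). The operator
$(dd^c\,\cdot\,)^n$ is defined on locally bounded psh functions and is continuous
along decreasing sequences in this class. If $u,w$ are bounded and $\omega$-psh,
then $\omega_u^n$ is a probability measure and the comparison principle
holds:\footnote{No strict positivity of $\omega$ is involved. By [BT 3] the
probability measure $\omega^n_{\max(u+\e,w)}$ equals $\omega_w^n$ on $\{u+\e<w\}$
and $\omega_u^n$ on $\{u+\e>w\}$. Hence
$\int_{\{u+\e<w\}}\omega_w^n\leq\int_{\{u+\e\leq w\}}\omega_u^n$, and one lets $\e$
decrease to $0$.}
\begin{equation}\label{comp}
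\int_{\{u<w\}}\omega_w^n\leq\int_{\{u<w\}}\omega_u^n.
\end{equation}

We also use two elementary facts. A uniformly bounded sequence of $2\Omega$-psh
functions has a subsequence converging in $L^1$ and almost everywhere to a
$2\Omega$-psh function. An inequality between two $\omega$-psh functions holds
everywhere if it holds almost everywhere.
\vskip.2cm

Theorem B is proved in {\it section 1}. In {\it section 2} we pass to the limit and
obtain bounded solutions. The other assertions of Theorem A are proved in
{\it section 3}, and Corollary C in {\it section 4}.

\section{The uniform estimate}

\begin{proof}[Proof of Theorem B]
Multiplying $\theta$ and all potentials by $\alpha/2n$ changes neither $\mu$ nor
$A$. We may therefore assume $\alpha=2n$, and must show that
$-\min_X\f\leq1+\frac1n\log A$.

For $s>-\min_X\f$ put $v=\f+s>0$ and
$$
I(s)=\int_X\left(\frac{e^{1-v}}{v}\right)^nd\mu.
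$$
The function $I$ is continuous and tends to $0$ as $s\to+\infty$. It tends to
$+\infty$ as $s$ decreases to $-\min_X\f$, because $\f-\min_X\f=O(|z|^2)$ in
coordinates centered at a minimum point, and $|z|^{-2n}$ is not integrable near
$0\in\C^n$. Fix $s$ with $I(s)=1$. Yau's theorem gives $\psi\in\mathcal H$ with
$$
\theta_\psi^n=\left(\frac{e^{1-v}}{v}\right)^n\theta_\f^n.
$$

We claim that $e^\psi\leq v$. If not, then at a maximum point of $e^\psi-v$ we have
$v<e^\psi\leq1$ and
$$
\theta_\f\geq\theta+dd^ce^\psi
=(1-e^\psi)\theta+e^\psi\theta_\psi+e^\psi d\psi\wedge d^c\psi
\geq e^\psi\theta_\psi.
$$
Taking determinants gives $1\geq(e^\psi/v)\,e^{1-v}$. This is impossible, since
both factors exceed $1$.

By the claim and the Cauchy-Schwarz inequality,
$$
1=I(s)\leq e^{n(1-s)}\int_Xe^{-n\f}e^{-n\psi}d\mu\leq e^{n(1-s)}A.
$$
Hence $-\min_X\f<s\leq1+\frac1n\log A$.
\end{proof}

Theorem B and (\ref{tian}) immediately give a bound that does not depend on the
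K\"ahler form.

\begin{cor}\label{bound}
Let $\theta\leq2\Omega$ and $\theta_\f$ be K\"ahler forms, and write
$\theta_\f^n=(\int_X\theta^n)f\,dV$. Then $\osc\f\leq M(\|f\|_p)$, where
$$
M(K):=\frac{2}{\alpha_0}\,(nq+\log A_0+q\log K).
$$
\end{cor}

\begin{rqe}
The method does not require exponential integrability. Let $n\geq2$ and
$\mathcal A=\sup_{u\in\mathcal H}\|u\|_{L^{2n}(\mu)}$. The main estimate of [GSS] is
$\|\f\|_{L^\infty}\leq26\mathcal A$, and we can recover it as follows. Rescale so
that $\mathcal A=1/4$. In the proof above, replace $e^{1-v}/v$ by $v^{-3}$, and
$e^\psi$ by $\chi(\psi)$, where $\chi(x)=(1-2x)^{-1/2}$ is convex with
$\chi'=\chi^3\leq1$ for $x\leq0$. Then $\nu=v^{-3n}\mu$ is a probability measure
and the claim becomes $v^{-2}\leq1-2\psi$. Since $s=v-\f$, the inequalities of
Minkowski and H\"older give
$$
s\leq\|v\|_{L^{3n}(\nu)}+\|\f\|_{L^{n/2}(\nu)}
\leq1+\|\f\|_{L^{2n}(\mu)}\|1-2\psi\|^3_{L^{2n}(\mu)}
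\leq1+\tfrac{27}{32}<8\mathcal A.
$$
This remark is not used below.
\end{rqe}

\section{Bounded solutions}

In this section we construct a solution as an $L^1$-limit of smooth ones. To pass
to the limit we replace the inequality $\omega_u^n\geq f\,dV$ by a family of linear
inequalities. This device goes back to [BT 1] and [Ga]; see [GLZ 2] for a
systematic study.

\begin{defi}
For $0\leq f\in L^1(dV)$, let $\Sub(f)$ be the set of bounded $\omega$-psh
functions $u$ such that
\begin{equation}\label{lin}
\omega_u\wedge\beta^{n-1}\geq\left(\frac{f\,dV}{\beta^n}\right)^{1/n}\beta^n
\end{equation}
as measures, for every smooth $(1,1)$-form $\beta>0$ on an open subset of $X$.
\end{defi}

Every bounded $\omega$-psh function lies in $\Sub(0)$. Note that (\ref{lin}) is
linear in the pair $(\omega_u,f^{1/n})$.

\begin{lem}\label{sub}
If $u\in\Sub(f)$, then $\omega_u^n\geq f\,dV$.
\end{lem}

\begin{proof}
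In a small coordinate ball write $\omega_u=dd^cU$ with $U$ bounded and psh, and
$f\,dV=a^nd\lambda$ with $a\geq0$ and $d\lambda$ the Lebesgue measure. Let
$U_\e,a_\e$ be the convolutions of $U,a$ with a standard radial mollifier. When
$\beta$ has constant coefficients, convolving (\ref{lin}) gives the pointwise
inequality
$$
dd^cU_\e\wedge\beta^{n-1}\geq a_\e\,(d\lambda/\beta^n)^{1/n}\beta^n.
$$
Fix a point $x$ and take $\beta>dd^cU_\e(x)$. The left-hand side at $x$ is at most
$\beta^n$, so $\beta^n\geq a_\e(x)^nd\lambda$. Letting $\beta$ tend to
$dd^cU_\e(x)$, we get $(dd^cU_\e)^n\geq a_\e^nd\lambda$. The lemma follows, since
$U_\e$ decreases to $U$ and $a_\e\to a$ in $L^n_{loc}$ as $\e\to0$.
\end{proof}

\begin{pro}\label{exist}
For every density $f$ there is $\f\in\Sub(f)$ such that
$$
\omega_\f^n=f\,dV\quad\text{and}\quad\osc\f\leq M(\|f\|_p).
$$
\end{pro}

\begin{proof}
Choose smooth positive densities $f_j\to f$ in $L^p$. The forms
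$\omega_j=\omega+\Omega/j\leq2\Omega$ are K\"ahler, with volume
$V_j=\int_X\omega_j^n\geq1$. By Yau's theorem there are smooth $\omega_j$-psh
functions $\f_j$ with
$$
(\omega_j+dd^c\f_j)^n=V_jf_j\,dV,\qquad\sup_X\f_j=0.
$$
Corollary \ref{bound} gives $\f_j\geq-M(\|f_j\|_p)$. A subsequence therefore
converges in $L^1$ to an $\omega$-psh function $\f$ with $-M(\|f\|_p)\leq\f\leq0$.

By the inequality between arithmetic and geometric means,
$$
(\omega_j+dd^c\f_j)\wedge\beta^{n-1}\geq(f_j\,dV/\beta^n)^{1/n}\beta^n
$$
for every $\beta>0$. Both sides converge as distributions, so $\f\in\Sub(f)$.
Lemma \ref{sub} gives $\omega_\f^n\geq f\,dV$. The two measures have mass $1$, hence
they coincide.
\end{proof}

\section{Uniqueness, continuity and stability}

The rest of Theorem A follows from the next lemma. Its proof uses Ko\l odziej's
idea [K 2] of perturbing by an auxiliary solution with extra mass on a
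sublevel set; see also [Di], [DZ], [GLZ 1].

\begin{lem}\label{key}
Let $\f$ be a bounded $\omega$-psh function with $\omega_\f^n=f\,dV$, let
$\psi\in\Sub(g)$, and let $0<\delta\leq1$. Suppose that $0\leq h\in L^p(dV)$
satisfies $\int_Xh\,dV<1$ and
$$
f^{1/n}\leq(1-\delta)g^{1/n}+\delta h^{1/n}
\quad\text{almost everywhere on }\{\f<\psi\}.
$$
Then $\psi-\f\leq\delta\,\big(\osc\psi+M(1+\|h\|_p)\big)$ on $X$.
\end{lem}

\begin{proof}
Put $c=1-\int_Xh\,dV>0$. Proposition \ref{exist} gives $\rho\in\Sub(h+c)$ with
$\osc\rho\leq M(1+\|h\|_p)$. Normalize it by $\sup_X\rho=\inf_X\psi$, so that
$w:=(1-\delta)\psi+\delta\rho\leq\psi$. By linearity $w\in\Sub(F)$, where
$$
F^{1/n}=(1-\delta)g^{1/n}+\delta(h+c)^{1/n}.
$$
Lemma \ref{sub} and (\ref{comp}) yield
$\int_{\{\f<w\}}F\,dV\leq\int_{\{\f<w\}}f\,dV$. But $F>f$ almost everywhere on
$\{\f<w\}\subset\{\f<\psi\}$. Hence $w\leq\f$ almost everywhere, and so everywhere.
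Thus $\psi-\f\leq\delta(\psi-\rho)\leq\delta(\osc\psi+\osc\rho)$.
\end{proof}

\subsection{Uniqueness}

\begin{pro}\label{uniq}
Let $f$ be a density. Any two bounded $\omega$-psh solutions of $\omega_\f^n=f\,dV$
differ by a constant. In particular they all lie in $\Sub(f)$ and have oscillation
at most $M(\|f\|_p)$.
\end{pro}

\begin{proof}
Let $\psi\in\Sub(f)$ be the solution given by Proposition \ref{exist} and let $\f$
be any bounded solution. Add a constant to $\f$ so that the essential supremum of
$\f-\psi$ with respect to $f\,dV$ is $0$.

For $\e>0$ the function $h=f\one_{\{\f<\psi-\e\}}$ then has integral less than $1$.
Apply Lemma \ref{key} to the pair $(\f,\psi-\e)$ with $g=f$. Letting $\delta\to0$
and then $\e\to0$, we get $\psi\leq\f$.

On the other hand $f=0$ almost everywhere on $\{\psi<\f\}$. So the lemma applies to
the pair $(\psi,\f)$ with $g=h=0$. Letting $\delta\to0$, we get $\f\leq\psi$.
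\end{proof}

\subsection{Continuity}

The following application is essentially the argument of [DZZ, Lemma 2.1].

\begin{pro}\label{cont}
Let $f$ be a density and $\f$ a bounded $\omega$-psh solution of
$\omega_\f^n=f\,dV$. If $\omega$-psh functions $\f_j$ decrease to $\f$, they
converge uniformly. In particular $\f$ is continuous if the $\f_j$ are.
\end{pro}

\begin{proof}
Fix $0<\delta\leq1$ and put $h_j=\delta^{-n}f\one_{\{\f<\f_j-\delta\}}$. By
dominated convergence, $\|h_j\|_1\leq\|h_j\|_p<1$ for large $j$. For such $j$,
Lemma \ref{key} applied to $(\f,\f_j-\delta)$ with $g=0$ gives
\[
0\leq\f_j-\f\leq\delta\,\big(1+\sup_X\f_1-\inf_X\f+M(2)\big).\qedhere
\]
\end{proof}

\subsection{Stability}

We obtain the continuity of $f\mapsto\f$ in a quantitative form. The exponent $1/n$
already appears in [GLZ 1].

\begin{pro}\label{stab}
Let $f,g$ be densities with $\|f\|_p,\|g\|_p\leq K$. Let $\f,\psi$ be bounded
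$\omega$-psh functions with $\omega_\f^n=f\,dV$, $\omega_\psi^n=g\,dV$ and
$\sup_X\f=\sup_X\psi$. Then, with $C=M(K)+M(1+2^nK)$,
$$
\|\f-\psi\|_{L^\infty(X)}\leq8nC\,\|f-g\|_p^{1/n}.
$$
\end{pro}

\begin{proof}
Put $\delta=4n\|f-g\|_p^{1/n}$. Proposition \ref{uniq} shows that $\f\in\Sub(f)$ and
$\psi\in\Sub(g)$, and it settles the cases $\delta=0$ and $\delta>1$. Assume
$0<\delta\leq1$.

Let $m$ be a median of $\f-\psi$ for the measure $f\,dV$, so that
$E_-=\{\f<\psi+m\}$ and $E_+=\{\f>\psi+m\}$ have mass at most $1/2$ for this
measure. Define $h_\pm$ by
$$
h_\pm^{1/n}=f^{1/n}\one_{E_\pm}+\delta^{-1}|f-g|^{1/n}.
$$
The triangle inequality in $L^n$ and in $L^{np}$ gives
$$
\|h_\pm\|_1^{1/n}\leq2^{-1/n}+\frac1{4n}<1,\qquad
\|h_\pm\|_p^{1/n}\leq K^{1/n}+\frac1{4n}\leq2K^{1/n}.
$$
Since $|f^{1/n}-g^{1/n}|\leq|f-g|^{1/n}$, we also have
\begin{align*}
f^{1/n}&\leq(1-\delta)g^{1/n}+\delta h_-^{1/n}\quad\text{on }E_-,\\
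g^{1/n}&\leq(1-\delta)f^{1/n}+\delta h_+^{1/n}\quad\text{on }E_+.
\end{align*}
Lemma \ref{key}, applied to $(\f,\psi+m)$ and to $(\psi+m,\f)$, yields
$|\f-\psi-m|\leq C\delta$. As $\sup_X\f=\sup_X\psi$, this forces $|m|\leq C\delta$.
Hence $|\f-\psi|\leq2C\delta$.
\end{proof}

Propositions \ref{exist}, \ref{uniq}, \ref{cont} and \ref{stab} together prove
Theorem A.

\section{Equations with an exponential term}

\begin{proof}[Proof of Corollary C]
As before, it is enough to treat $\omega_\f^n=e^{t\f}f\,dV$ for a density $f$. Take
$f_j,\omega_j,V_j$ as in the proof of Proposition \ref{exist}. The theorem of Aubin
and Yau gives smooth $\omega_j$-psh functions $\f_j$ with
$$
(\omega_j+dd^c\f_j)^n=V_je^{t\f_j}f_j\,dV.
$$
Then $\int_Xe^{t\f_j}f_j\,dV=1$. It follows that $m_j:=\sup_X\f_j\geq0$ and, by
Jensen's inequality, that $\int_X\f_jf_j\,dV\leq0$. Using Jensen's inequality again,
and then (\ref{tian}), we find
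$$
e^{\alpha_0m_j/q}\leq\int_Xe^{\alpha_0(m_j-\f_j)/q}f_j\,dV\leq A_0^{1/q}\|f_j\|_p.
$$
So the $m_j$ are bounded, and the densities $e^{t\f_j}f_j$ are bounded in $L^p$. By
Corollary \ref{bound} the $\f_j$ are uniformly bounded. A subsequence converges in
$L^1$ and almost everywhere to a bounded $\omega$-psh function $\f$, and along it
$e^{t\f_j}f_j\to e^{t\f}f$ in $L^p$. The last paragraph of the proof of
Proposition \ref{exist} now shows that $\omega_\f^n=e^{t\f}f\,dV$. The assertion on
continuity is Proposition \ref{cont} for the density $e^{t\f}f$.

For uniqueness we argue as in [EGZ, section 4]. If $\psi$ is another bounded
solution, (\ref{comp}) gives $\int_{\{\f<\psi\}}(e^{t\psi}-e^{t\f})f\,dV\leq0$, so
$\{\f<\psi\}$ is negligible for $f\,dV$. By symmetry $\f=\psi$ outside a set
negligible for $f\,dV$, and therefore $\omega_\f^n=\omega_\psi^n$. By
Proposition \ref{uniq} the difference $\f-\psi$ is a constant, which must be $0$.
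\end{proof}

\end{document}
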